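\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{{\mathbb{T}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}

\title{Lipschitz regularity for viscous Hamilton-Jacobi equations:\\ the exact class of right-hand sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the right-hand sides for which weak solutions of a time-dependent viscous Hamilton-Jacobi equation are Lipschitz continuous in space. For every superlinear power growth of the Hamiltonian, and without convexity, they are exactly the distributions for which the linear part of the equation has a Lipschitz solution. This class contains $L^q$ for all $q>d+2$ and the Lorentz space $L^{d+2,1}$. The gradient bounds are explicit, and they are sharp for Hamiltonians of the model form. The proof rests on a three-point maximum principle.
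\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35F21, 35K55, 35B65}

\section{Introduction}

This paper concerns the viscous Hamilton-Jacobi (HJ) equation
\begin{equation}\label{hj}
\begin{cases}
\cL u+H(x,t,Du)=f & \text{in } Q_T=\T\times(0,T),\\
u(\cdot,0)=u_0 & \text{in } \T,
\end{cases}
\qquad \cL=\partial_t-\sum_{i,j=1}^d a_{ij}(x,t)\partial_{ij},
\end{equation}
where $d\ge2$, $u_0$ is continuous, and the Hamiltonian to keep in mind is
\begin{equation}\label{model}
H(x,t,p)=h(x,t)|p|^\gamma+b(x,t)\cdot p,\qquad \gamma>1,\quad 0<h_0\le h\le h_1,\quad b\in L^\infty .
\end{equation}
If $Du$ is bounded, then so is the nonlinear term, and it follows that the linear equation $\cL z=f$ has a solution with bounded gradient. Our main purpose is to prove the converse, for every $\gamma>1$.

Cirant and Goffi \cite{CG1} showed by a duality method that weak solutions are Lipschitz at positive times if $H$ is convex in $p$, $a_{ij}$ is $W^{2,\infty}$ in $x$, and
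\[
f\in L^q(Q_T),\qquad q>d+2,\qquad q\ge(d+2)(\gamma-1).
\]
For classical solutions they obtained a priori bounds, without convexity, when $q>d+2$ and $q>(d+2)(\gamma-1)/2$; see also \cite{CG2}. They asked whether $q>d+2$ is always enough, in analogy with the stationary result of Lions \cite{Lions}. The closest later work is by Cirant \cite{C}. For the Laplacian and Hamiltonians modelled on $h(x,t)|p|^\gamma$, with $h$ continuous and $\gamma>2$, he proved interior $W^{2,1}_q$ estimates for strong solutions when $q>(d+2)/\gamma'$, where $\gamma'=\gamma/(\gamma-1)$. This gives interior a priori Lipschitz bounds for $q>d+2$ in that setting. The constants come from a blow-up argument and depend on $\|u\|_\infty$, and variable diffusions are left aside. Kong and Zeng \cite{KZ} have treated the endpoint $q=(d+2)/\gamma'$ of maximal regularity, which lies below the Lipschitz range.

We now list our assumptions. Let $\omega,\omega_H$ be concave moduli of continuity. The matrix $A=(a_{ij})$ is symmetric and measurable, and for some $\lambda>0$
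\begin{equation}\tag{A}\label{A}
\lambda I\le A(x,t)\le\lambda^{-1}I,\qquad |A(x,t)-A(y,t)|\le\omega(|x-y|).
\end{equation}
We say that $A$ is Lipschitz in $x$ if $\omega$ is linear. The Hamiltonian is measurable in $(x,t)$ and locally Lipschitz in $p$, and for some $\gamma>1$, $C_H>0$
\begin{equation}\tag{H}\label{H}
\begin{aligned}
&|H(x,t,0)|\le C_H,\qquad |D_pH(x,t,p)|\le C_H(1+|p|)^{\gamma-1},\\
&D_pH(x,t,p)\cdot p-H(x,t,p)\ge C_H^{-1}|p|^\gamma-C_H,\\
&|H(x,t,p)-H(y,t,p)|\le\omega_H(|x-y|)\,|p|^\gamma+C_H(1+|p|)^{\gamma-1}.
\end{aligned}
\end{equation}
These conditions follow from those of \cite{CG1}. They involve neither convexity nor continuity in time. One further condition is used, only to obtain the sharp form of the bounds. Put
\[
J_\theta(x,t,p,p')=(1-\theta)H(x,t,p)+\theta H(x,t,p')-H\big(x,t,(1-\theta)p+\theta p'\big).
\]
The condition is that, for some $\alpha\in(0,1]$ and all $\theta\in[0,1]$,
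\begin{equation}\tag{U}\label{U}
\begin{aligned}
&\omega_H(r)\le C_Hr^\alpha,\\
&J_\theta\ge C_H^{-1}\theta(1-\theta)(1+|p|+|p'|)^{\gamma-2}|p-p'|^2-C_H(1+|p|+|p'|)^{\gamma-1}.
\end{aligned}
\end{equation}
The model \eqref{model} satisfies \eqref{H} if $h$ is continuous in $x$, and also \eqref{U} if $h$ is H\"older continuous in $x$, in both cases uniformly in $t$.

When $A$ is Lipschitz in $x$, $\cL z$ is a well-defined distribution for every $z$ in
\[
\cZ=\{z\in C(\overline Q_T):Dz\in L^\infty(Q_T)\}.
\]
We set
\[
\cF=\{\cL z:z\in\cZ\},\qquad [f]=\inf\{\|Dz\|_\infty: z\in\cZ,\ \cL z=f\}.
\]
Let $X_q=L^q(Q_T)$ for $d+2<q<\infty$, and let $X_{d+2}$ be the Lorentz space $L^{d+2,1}(Q_T)$. Finally, let
\[
\pi_q=\frac{q}{\gamma q-(\gamma-1)(d+2)}\in\Big(\frac1\gamma,1\Big],\qquad
\Theta(t)=\min\Big\{\|Du_0\|_\infty,\ \Big(\frac{\osc u_0}{t}\Big)^{\frac1\gamma},\ t^{-\frac1{\gamma-1}}\Big\},
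\]
where $\|Du_0\|_\infty=\infty$ if $u_0$ is not Lipschitz. Weak solutions are introduced in Definition \ref{weak}. They include all the local weak solutions of \cite{CG1}.

\begin{thm}\label{main}
Assume \eqref{A} and \eqref{H}, with $A$ Lipschitz in $x$. Let $f$ be a distribution and $u$ a weak solution of \eqref{hj}.

{\bf a)} $Du\in L^\infty(Q_T)$ if and only if $u_0\in W^{1,\infty}(\T)$ and $f\in\cF$.

{\bf b)} Let $f\in\cF$ and $\Lambda(t)=1+[f]+\Theta(t)$. For all $t\in(0,T]$ and $\eps>0$, $u(\cdot,t)$ is Lipschitz and
\begin{equation}\label{estF}
\|Du(t)\|_\infty\le C_\eps\Lambda(t)^{1+\eps};\qquad\text{under \eqref{U},}\quad
\|Du(t)\|_\infty\le C\Lambda(t)\log^2(e+\Lambda(t)).
\end{equation}

{\bf c)} $X_q\subset\cF$ for all $d+2\le q<\infty$. Let $f\in X_q$ and $\Lambda_q(t)=1+\|f\|_{X_q}^{\pi_q}+\Theta(t)$. For all $t\in(0,T]$ and $\eps>0$,
\begin{equation}\label{estq}
\|Du(t)\|_\infty\le C_\eps\Lambda_q(t)^{1+\eps};\qquad\text{under \eqref{U},}\quad
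\|Du(t)\|_\infty\le C\Lambda_q(t).
\end{equation}
The constants depend only on $d,\gamma,T,\lambda,\omega,\omega_H,C_H$, and on $\eps,\alpha,q$ where these appear.
\end{thm}

Since $\Theta(t)\le t^{-1/(\gamma-1)}$, the theorem gives bounds at positive times that do not depend on $u_0$ or on any norm of $u$. Since $\pi_{d+2}=1$, under \eqref{U} the endpoint bound is linear in $\|f\|_{L^{d+2,1}}$, as it is for the heat equation. The class $\cF$ is much larger than $L^{d+2,1}$; see Remark \ref{examples}. Problem \eqref{hj} is well posed in the whole class.

\begin{thm}\label{exun}
Assume \eqref{A} and \eqref{H}, with $A$ Lipschitz in $x$. For every $f\in\cF$ and $u_0\in C(\T)$, problem \eqref{hj} has exactly one weak solution.
\end{thm}

The Lipschitz continuity of $A$ serves only to handle weak solutions. The a priori estimates need much less.

\begin{thm}\label{apriori}
Let $A,H,f$ be smooth and let \eqref{A}, \eqref{H} hold, with an arbitrary modulus $\omega$. Then every smooth solution of \eqref{hj} on $\overline Q_T$ satisfies \eqref{estq}. It also satisfies \eqref{estF} with $[f]$ replaced by $\|Dz\|_\infty$, where $z$ is any smooth solution of $\cL z=f$. The constants depend only on the quantities listed in Theorem \ref{main}.
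\end{thm}

Neither the exponent $\pi_q$ nor the squared logarithm can be improved.

\begin{thm}\label{sharp}
Let $A=I$, $H=|p|^\gamma$ and $u_0=0$. There is $c>0$ such that, for all large $\Lambda$:

{\bf a)} there is a smooth $f$ with $\|f\|_{X_q}^{\pi_q}\le\Lambda$ and $\|Du\|_{L^\infty(Q_T)}\ge c\Lambda$;

{\bf b)} there is a smooth $f$ with $[f]\le\Lambda$ and $\|Du\|_{L^\infty(Q_T)}\ge c\Lambda\log^2\Lambda$.
\end{thm}

We do not determine the exact size of the loss $\Lambda^\eps$ when \eqref{U} fails. Our estimates are global on $\T$, whereas those of \cite{C} are local.

Several ingredients have a history. Subtracting a solution of the linear equation is a standard device for equations with rough forcing \cite{DD}, and HJ equations with distributional coefficients are reduced to regular ones by related transformations in \cite{ZZZ,BPSV}. The regularizing role of $D_pH\cdot p-H$ is well known for first-order equations; see \cite{BC} and its references. Maximum principles in three space variables are classical in the study of semiconcavity \cite{IL}. Finally, Khanin, Khmelev and Sobolevski\u{\i} \cite{KKS} found sharp logarithmic bounds for the velocity of Lagrangian minimizers in a bounded time-dependent potential. The logarithm in \eqref{estF} has the same origin, and the example in Theorem \ref{sharp} b) adapts their accelerating potential.

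Section \ref{s2} describes the method and collects linear estimates. Theorem \ref{apriori} is proved in Section \ref{s3}, Theorems \ref{main} and \ref{exun} in Section \ref{s4}, and Theorem \ref{sharp} in Section \ref{s5}.

\section{Heuristics, weak solutions and linear estimates}\label{s2}

\subsection{Heuristic description of the method}

We identify functions on $\T$ with periodic functions on $\R^d$. For $k\ge0$ define the \emph{excess}
\[
\cE(k;\phi)=\sup_{x,y\in\R^d}\big\{\phi(x)-\phi(y)-k|x-y|\big\}.
\]
It is nonincreasing in $k$, equals $\osc\phi$ for $k=0$, and vanishes exactly when $\phi$ is $k$-Lipschitz.

Suppose that $|Du|\le M$, where $M$ is much larger than $\|Dz\|_\infty$ and $\cL z=f$. Then $v=u-z$ solves $\cL v+H(x,t,Dv)=o(M^\gamma)$. Diffusion and Hamiltonian balance at the length $\ell=M^{1-\gamma}$. If we can show that $\cE(\kappa M;v)\le\kappa^2M\ell$ with $\kappa$ small, then linear theory at scale $\kappa\ell$ gives $|Dv|\le C\kappa M$. So $M$ cannot be the maximum of $|Du|$.

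Above the scale $\ell$, the excess is reduced by the Hamiltonian. For $k<K$ consider
\[
(1-\theta)\big[v(x)-v(y)-K|x-y|\big]+\theta\big[v(x')-v(y)-k|x'-y|\big].
\]
Its maximum is at least $\cE(K;v)$. At a maximum point with $x=y$ it is at most $\theta\cE(k;v)$. At a maximum point with $x\ne y$ we have $|Dv(x)|=K$, $|Dv(x')|\le k$, and $Dv(y)$ is the convex combination of these two gradients. The maximum then decreases in time at the rate $J_\theta$, which is positive by \eqref{H} when $K/k$ is large. Thus, after a short time, the excess has been multiplied by about $\theta$ at the price of increasing the slope from $k$ to $K$. We iterate this down to the scale $\ell$.

\subsection{Notation and weak solutions}

We write $Q_{s,\tau}=\T\times(s,\tau)$. The space $W^{2,1}_r$ consists of the functions $w$ with $w,Dw,D^2w,\partial_tw\in L^r$. Integrating the second line of \eqref{H} along rays gives
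\begin{equation}\label{coerc}
c|p|^\gamma-C\le H(x,t,p)\le C(1+|p|^\gamma).
\end{equation}
If $A$ is Lipschitz in $x$ and $w,Dw\in L^1_{\rm loc}$, then $\cL w$ is the distribution $\partial_tw-\partial_j(a_{ij}\partial_iw)+(\partial_ja_{ij})\partial_iw$.

\begin{defn}\label{weak}
A function $u\in C(\overline Q_T)$ with $u(\cdot,0)=u_0$ is a \emph{weak solution} of \eqref{hj} if $Du\in L^2\cap L^\gamma(Q_{s,T})$ for all $s>0$, the equation holds in distributions, and, when $\gamma>2$,
\begin{equation}\label{AS}
|Du|^{\gamma-1}\in L^\cQ(s,T;L^\cP(\T))\ \text{ for all } s>0,\quad\text{for some }\cP,\cQ\in[1,\infty]\text{ with }\frac d\cP+\frac2\cQ\le1.
\end{equation}
It is \emph{regular} if $Du\in L^\infty(Q_{s,T})$ for all $s>0$.
\end{defn}

For $\gamma>2$, both regularity and uniqueness fail if \eqref{AS} is dropped; see \cite[Section 3.5]{CG1}.

We repeatedly use the following fact. If $\Phi$ is smooth and $N(t)=\max\Phi(\cdot,t)$ is attained in a fixed compact set, then $N$ is Lipschitz, and for a.e.\ $t$ we have $N'(t)=\partial_t\Phi$ at every maximum point.

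\subsection{Estimates for the linear equation}

We use the following results of Krylov \cite[Theorems 2.1, 2.4, 4.1]{K}. They are stated there on $\R^d$, and pass to $\T$ on multiplying by an exponentially decaying weight. Under \eqref{A}, for $1<r<\infty$, $\mu\ge0$, $0\le s<\tau\le T$ and $g\in L^r(Q_{s,\tau})$, the problem $\cL w+\mu w=g$, $w(s)=0$, has a unique solution in $W^{2,1}_r(Q_{s,\tau})$, and
\begin{equation}\label{CZ}
\mu\|w\|_{L^r}+\|w\|_{W^{2,1}_r}\le C(d,r,\lambda,\omega,T)\|g\|_{L^r}.
\end{equation}
If $A$ is Lipschitz in $x$, uniqueness holds among distributional solutions with $w,Dw\in L^r$.

\begin{lemma}\label{lin1}
Let $w$ be smooth and periodic, $k\ge0$, $0<\varrho\le1$ and $0\le t_0<t_1=t_0+\varrho^2\le T$. Then
\[
\|Dw(t_1)\|_\infty\le C\big(k+\varrho^{-1}\cE(k;w(t_0))+\varrho\|\cL w\|_{L^\infty(Q_{t_0,t_1})}\big).
\]
\end{lemma}

\begin{proof}
Fix $x_0$. By the maximum principle, for $t\in[t_0,t_1]$,
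\[
|w(x,t)-w(x_0,t_0)|\le\cE(k;w(t_0))+k\varrho+\frac k\varrho|x-x_0|^2+\Big(\frac{Ck}\varrho+\|\cL w\|_\infty\Big)(t-t_0).
\]
This bounds the oscillation of $w$ on $B_\varrho(x_0)\times(t_0,t_1)$. Rescale this cylinder to unit size, which preserves \eqref{A}. The interior form of \eqref{CZ} with $r>d+2$ and the parabolic Sobolev embedding give $|Dw(x_0,t_1)|\le C(\varrho^{-1}\osc w+\varrho\|\cL w\|_\infty)$.
\end{proof}

\begin{lemma}\label{lin2}
Let $f\in X_q$ and $0<\ell\le1$, and let $z$ solve $\cL z+\ell^{-2}z=f$, $z(0)=0$. Then $m_z(t)=\|Dz(t)\|_\infty+\ell^{-1}\|z(t)\|_\infty$ satisfies
\[
\|m_z\|_{L^\infty(0,T)}+\ell^{-2/q}\|m_z\|_{L^q(0,T)}\le C\ell^{1-\frac{d+2}q}\|f\|_{X_q}.
\]
\end{lemma}

\begin{proof}
Let $g=\partial_tz-\Delta z+\ell^{-2}z$. By \eqref{CZ}, and real interpolation if $q=d+2$, we have $\|g\|_{X_q}\le C\|f\|_{X_q}$. Let $G$ be the periodic heat kernel. Then $|Dz|+\ell^{-1}|z|\le\mathcal K*|g|$, where on $[-\frac12,\frac12]^d\times(0,T)$
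\[
\mathcal K=e^{-t/\ell^2}\big(|DG|+\ell^{-1}G\big)\le Ce^{-t/(2\ell^2)}\,t^{-\frac{d+1}2}e^{-c|x|^2/t}.
\]
Hence $\|\mathcal K(t)\|_{L^{q'}(\T)}\le Ce^{-t/(2\ell^2)}t^{-\frac12-\frac d{2q}}$. This function of $t$ has $L^1$ norm at most $C\ell^{1-d/q}$. If $q>d+2$, its $L^{q'}$ norm is at most $C\ell^{1-(d+2)/q}$. The inequalities of Young and H\"older now give everything except the $L^\infty$ bound for $q=d+2$. That bound holds because $\mathcal K\le C(|x|+\sqrt t)^{-d-1}$, which lies in $L^{(d+2)',\infty}$, the dual of $L^{d+2,1}$.
\end{proof}

Apply the lemma with $\ell=1$ to $e^{-t}z$, where $\cL z=f$ and $z(0)=0$. Since $W^{2,1}_{d+2}(Q_T)\subset C(\overline Q_T)$, we obtain
\begin{equation}\label{incl}
L^\infty(Q_T)\subset X_q\subset\cF,\qquad [f]\le\|Dz\|_\infty\le C\|f\|_{X_q}.
\end{equation}

\section{A priori Lipschitz estimates}\label{s3}

In this section we work under the assumptions of Theorem \ref{apriori}. We write $\Lambda(t)$ for either of the functions $1+\|Dz\|_\infty+\Theta(t)$ and $\Lambda_q(t)$. Given a large number $M$, we define a small number $\nu$ according to three cases:
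\begin{itemize}
\item[(I)] either choice of $\Lambda$, and $\nu=M^{-\eps}$ with $0<\eps<\frac12\min\{1,\gamma-1\}$;
\item[(II)] \eqref{U} holds, $\Lambda=1+\|Dz\|_\infty+\Theta$, and $\nu=\nu_0/\log^2M$;
\item[(III)] \eqref{U} holds, $\Lambda=\Lambda_q$, and $\nu=\nu_0$.
\end{itemize}
The main step is the following improvement of a gradient bound.

\begin{prop}\label{improve}
In each case, for every $\eta>0$ there exist $\nu_0\in(0,1)$ and $M_0$ with the following property. If $M\ge M_0$, $t_*\in(0,T]$, and
\[
|Du|\le M\ \text{ on }\T\times[t_*/2,t_*],\qquad \Lambda(t_*)\le\nu M,
\]
then $\|Du(t_*)\|_\infty\le\eta M$.
\end{prop}

We assume these hypotheses until the proposition is proved, and set $\ell=M^{1-\gamma}$. We shall fix $\kappa\in(0,1/3)$ depending on $\eta$, then $\nu_0$, and then $M_0$. Thus in every case we may assume that $\nu$ is as small as we like in terms of $\kappa$, and that $\nu^2\ge\ell$. Note also that $\nu M\ge1$.

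\subsection{Removing the right-hand side}

If $\Lambda=\Lambda_q$, let $z$ be the function of Lemma \ref{lin2}, with our $\ell$. Otherwise $z$ is the given solution of $\cL z=f$. Put
\[
v=u-z,\qquad \cE(k,t)=\cE(k;v(\cdot,t)).
\]
We claim that $\|Dz\|_\infty\le C\nu M$, so that $|Dv|\le2M$ on $\T\times[t_*/2,t_*]$, and that
\begin{equation}\label{red}
|\cL v+H(x,t,Dv)|\le M^\gamma\psi(t)\quad\text{at all points of $\overline Q_T$ where }|Dv|\le2M,
\end{equation}
for a function $\psi$ with
\begin{equation}\label{psi}
0\le\psi\le C\nu,\qquad\text{and}\qquad \|\psi\|_{L^q(0,T)}\le C\nu\ell^{2/q}\quad\text{if }\Lambda=\Lambda_q.
\end{equation}
For the first choice of $\Lambda$, this follows from $\cL v+H(x,t,Dv+Dz)=0$ and the bound on $D_pH$. For the second, the inequality $\ell\le\Lambda_q(t_*)^{1-\gamma}$ and the definition of $\pi_q$ give
\[
\ell^{1-\frac{d+2}q}\|f\|_{X_q}\le\Lambda_q(t_*)\le\nu M.
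\]
Since now $\cL v+H(x,t,Dv+Dz)=\ell^{-2}z$, the claim follows from Lemma \ref{lin2} with $\psi=Cm_z/M$.

\subsection{Estimates on the excess}

The first lemma provides the starting point of the iteration.

\begin{lemma}\label{start}
Let $s=2\ell\nu^{-1/\gamma'}\log(1/\nu)$.
\begin{itemize}
\item[(i)] If $t_*<(\nu M)^{1-\gamma}$, then $\cE(C\nu M,t)\le C\nu(M\sqrt{t_*}+M^\gamma t_*)$ for $t\in[0,t_*]$.
\item[(ii)] If $t_*\ge4s$, then $\cE(0,t)\le C\nu M^\gamma s$ for $t\in[3t_*/4,t_*]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\Theta(t_*)\le\nu M<t_*^{-1/(\gamma-1)}$. So either $\|Du_0\|_\infty\le\nu M$ or $\osc u_0\le(\nu M)^\gamma t_*$. In both cases $v(0)$ lies within $\nu M^\gamma t_*$ of a periodic $C\nu M$-Lipschitz function. Mollifying that function at scale $\sqrt{t_*}$, we get $\phi$ with
\[
|D\phi|\le C\nu M,\qquad|D^2\phi|\le\frac{C\nu M}{\sqrt{t_*}},\qquad\|v(0)-\phi\|_\infty\le C\nu(M\sqrt{t_*}+M^\gamma t_*).
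\]
At a spatial maximum of $v-\phi$ we have $Dv=D\phi$. Hence \eqref{red} applies there and gives $\partial_tv\le C\nu(M/\sqrt{t_*}+M^\gamma)$. The symmetric bound holds at a minimum. So $\|v(t)-\phi\|_\infty\le C\nu(M\sqrt{t_*}+M^\gamma t_*)$ on $[0,t_*]$, which proves (i).

(ii) Let $V=(\nu M^\gamma)^{1/\gamma'}$, so that $Vs=2\log(1/\nu)$. By \eqref{red}, \eqref{coerc} and Young's inequality,
\[
\cL v+\sqrt d\,V|Dv|\le C\nu M^\gamma\qquad\text{for }t\in[t_*/2,t_*].
\]
Fix $t_1\in[3t_*/4,t_*]$, put $t_0=t_1-s\ge t_*/2$, and let $x_0$ be a minimum point of $v(t_0)$. Set
\[
\mu(t)=\frac M\nu e^{-V(t-t_0)},\qquad N(t)=\max_{x\in\R^d}\big\{v(x,t)-\mu(t)|x-x_0|^2\big\}.
\]
Since $|Dv|\le2M$, we have $N(t_0)\le\min v(t_0)+\nu M$. At a maximum point, $r=|x-x_0|\le\sqrt d$ by periodicity, $|Dv|=2\mu r$ and $D^2v\le2\mu I$. Also $\mu\le M/\nu\le\nu M^\gamma$, because $\nu^2\ge\ell$. Therefore
\[
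N'\le C\mu-2\sqrt d\,V\mu r+C\nu M^\gamma+V\mu r^2\le C\nu M^\gamma .
\]
On the other hand, $(\min v)'\ge-C\nu M^\gamma$ by \eqref{red}. Since $\mu(t_1)=\nu M$, we have $\max v(t_1)\le N(t_1)+d\nu M$. Hence $\osc v(t_1)\le C\nu M+C\nu M^\gamma s$, and (ii) follows because $s\ge\ell$.
\end{proof}

The next lemma is the three-point maximum principle.

\begin{lemma}\label{three}
There is $c_1=c_1(d,\gamma,C_H)>0$ with the following property. Let $\theta\in(0,1/8]$, $\delta\in(0,1]$, $k\ge1$, $(1+\delta)k\le K\le M$ and $E,\beta>0$. Let $I=[t_1-2E/\beta,\,t_1]\subset[t_*/2,t_*]$, and set
\[
\rho=\frac{\theta E}{2M},\qquad R=\frac{2E}{\delta k}.
\]
Suppose that $\cE(k,t)\le E$ for $t\in I$, that
\begin{equation}\label{gap}
J_\theta(x,t,p,p')\ge\beta\qquad\text{whenever }|p|=K,\ |p'|\le(1+\delta)k,
\end{equation}
and that
\begin{equation}\label{small}
K\frac{\omega(\rho)}\rho+K^\gamma\omega_H(R)+K^{\gamma-1}+\frac{M^\gamma}{|I|}\int_I\psi\,dt\le c_1\theta\beta.
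\end{equation}
Then $\cE(K,t_1)\le4\theta E$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Fix a smooth even convex function $\varphi_1$ with $\varphi_1(r)=|r|$ for $|r|\ge1$, and let $\varphi(\xi)=\rho\,\varphi_1(|\xi|/\rho)$. Then
\[
|\xi|\le\varphi(\xi)\le|\xi|+\rho,\qquad|D\varphi|\le1,\qquad|D^2\varphi(\xi)|\le C/\max\{|\xi|,\rho\}.
\]
With $\bar k=(1+\delta)k$, let $N(t)$ be the maximum over $(x,x',y)\in(\R^d)^3$ of
\[
\Phi=(1-\theta)\big[v(x,t)-v(y,t)-K\varphi(x-y)\big]+\theta\big[v(x',t)-v(y,t)-\bar k\varphi(x'-y)\big].
\]
It is attained, by periodicity. Both brackets are at most $E$. Choosing $x'=x$ and using $K\rho\le\theta E$, we get
\begin{equation}\label{Nb}
\cE(K,t)-\theta E\le N(t)\le E\qquad\text{on }I.
\end{equation}

Let $(x,x',y)$ be a maximum point. Comparing with $(y,x',y)$ shows that the first bracket is at least $-K\rho$. It is also at most $E-(K-k)|x-y|$. Hence $|x-y|\le R$, and in the same way $|x'-y|\le R$. If $|x-y|\le\rho$, then the first bracket is at most $2M\rho=\theta E$, and so $N(t)\le2\theta E$.

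\textbf{Step 2.} Suppose that $N(t)>2\theta E$. Then $|x-y|>\rho$, and the first-order conditions give, for $p=Dv(x,t)$ and $p'=Dv(x',t)$,
\[
|p|=K,\qquad|p'|\le\bar k,\qquad Dv(y,t)=(1-\theta)p+\theta p'.
\]
Let $S=A^{1/2}(\cdot,t)$, so that $|S(x)-S(y)|^2\le C\omega(|x-y|)$. For each $i$, the Hessian of $\Phi$ is nonpositive on the vector $(S(x)e_i,S(x')e_i,S(y)e_i)$. Summing over $i$ and using the concavity of $\omega$, we find
\begin{multline*}
(1-\theta)\Tr(AD^2v)(x)+\theta\Tr(AD^2v)(x')-\Tr(AD^2v)(y)\\
\le CK\sup_{r>0}\frac{\omega(r)}{\max\{r,\rho\}}\le CK\frac{\omega(\rho)}\rho .
\end{multline*}
We apply \eqref{red} at the three points. The last line of \eqref{H} allows us to replace $H(x,t,p)$ and $H(x',t,p')$ by $H(y,t,p)$ and $H(y,t,p')$. By \eqref{gap}, for a.e.\ $t\in I$ with $N(t)>2\theta E$,
\[
N'(t)\le-\beta+g(t),\qquad g=C\Big(K\frac{\omega(\rho)}\rho+K^\gamma\omega_H(R)+K^{\gamma-1}+M^\gamma\psi\Big).
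\]

\textbf{Step 3.} If $c_1$ is small, \eqref{small} gives $\int_Ig\le\theta E$. If we had $N>2\theta E$ throughout $I$, then $N(t_1)\le E-2E+\theta E<0$, a contradiction. So there is a last time in $I$ at which $N\le2\theta E$. Integrating from that time gives $N(t_1)\le3\theta E$, and we conclude by \eqref{Nb}.
\end{proof}

Condition \eqref{gap} does not require convexity.

\begin{lemma}\label{gaplemma}
Under \eqref{H} there are $B\ge2$ and $c_2,K_0>0$ such that $J_\theta(x,t,p,p')\ge c_2\theta K^\gamma$ whenever $\theta\in(0,1/2]$, $|p|=K\ge K_0$ and $|p'|\le2K/B$.
\end{lemma}

\begin{proof}
We omit $(x,t)$. For $K$ large,
\[
(1-\theta)H(p)-H((1-\theta)p)=(1-\theta)\int_{1-\theta}^1\frac{D_pH(rp)\cdot rp-H(rp)}{r^2}\,dr\ge c\,\theta K^\gamma .
\]
Moreover $|H((1-\theta)p+\theta p')-H((1-\theta)p)|+\theta|H(p')|\le C\theta(K^\gamma/B+1)$. It remains to take $B$ and $K_0$ large.
\end{proof}

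\subsection{Proof of Theorem \ref{apriori}}

\begin{proof}[Proof of Proposition \ref{improve}]
In Steps 1--3 we assume that $t_*\ge8\kappa^2\ell^2$, and we prove that
\begin{equation}\label{goal}
\cE(\kappa M,t)\le\kappa^2M\ell\qquad\text{for }t\in[7t_*/8,t_*].
\end{equation}
In these three steps the constants $c,C$ may depend on $\kappa$, but not on $\nu_0$, $M$ or the index $j$.

\textbf{Step 1.} Since $1/\gamma'<\gamma-1$ and $\nu$ is small, $4s<\ell\nu^{1-\gamma}=(\nu M)^{1-\gamma}$. Also $M\sqrt{t_*}\le M^\gamma t_*/\kappa$. We use Lemma \ref{start} (i) if $t_*<4s$, and (ii) otherwise. This gives $\cE(C\nu M,t)\le C\nu M^\gamma\min\{s,t_*\}$ on $[3t_*/4,t_*]$. Now $\nu M^\gamma s=2M\nu^{1/\gamma}\log(1/\nu)$. Thus, with $\sigma=\nu^{1/(2\gamma)}$,
\begin{equation}\label{E0}
\cE(\sigma M,t)\le\bar E:=\sigma\min\{M,M^\gamma t_*\}\qquad\text{for }t\in[3t_*/4,t_*].
\end{equation}

Let $\theta\in(0,1/8]$ be a constant, chosen below. Put
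\[
E_j=\kappa^2M\ell\,(4\theta)^{j-n},\qquad j=0,\dots,n,
\]
where $n\ge0$ is the least integer for which $E_0\ge\bar E$. If $n=0$, then \eqref{goal} follows from \eqref{E0}. Otherwise
\begin{equation}\label{nb}
E_0\le C\bar E,\qquad(4\theta)^{-n}\le C/\ell.
\end{equation}
We shall choose slopes $\sigma M\le k_0<\dots<k_n\le\kappa M$ and numbers $\delta_j,\beta_j$ with two properties:
\begin{itemize}
\item for $0\le j<n$, \eqref{gap} and \eqref{small} hold with $(k,K,\delta,E,\beta)=(k_j,k_{j+1},\delta_j,E_j,\beta_j)$, on every interval $I$ of length $2E_j/\beta_j$;
\item $\sum_{j<n}2E_j/\beta_j\le t_*/8$.
\end{itemize}
Then Lemma \ref{three} and induction give $\cE(k_j,t)\le E_j$ for $3t_*/4+\sum_{i<j}2E_i/\beta_i\le t\le t_*$. The case $j=n$ yields \eqref{goal}. We write $\rho_j,R_j$ for the lengths in Lemma \ref{three}, and note that $\rho_j\le\sigma$.

\textbf{Step 2: case (I).} Take $B,c_2$ from Lemma \ref{gaplemma}, let $n_0=4\gamma^2(\gamma-1)/\eps\ge\gamma$, and set
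\[
4\theta=B^{-n_0},\qquad k_j=\kappa MB^{j-n},\qquad\delta_j=1,\qquad\beta_j=c_2\theta k_{j+1}^\gamma .
\]
By \eqref{nb}, $B^{n\gamma}\le C\ell^{-\gamma/n_0}=C\sigma^{-1/2}$. Hence $(M/k_j)^\gamma\le C\sigma^{-1/2}$ for all $j$. For large $M$ this gives $k_0\ge\sigma M\ge K_0$, and \eqref{gap} follows from Lemma \ref{gaplemma}. Next,
\[
\rho_jk_{j+1}^{\gamma-1}\ge cB^{(n_0-\gamma+1)(n-j)}\ge c,\qquad R_j\le C\sigma M/k_j\le C\sigma^{1/2}.
\]
So the left-hand side of \eqref{small}, divided by $k_{j+1}^\gamma$, is at most
\[
C\omega(\sigma)+\omega_H(C\sigma^{1/2})+(\sigma M)^{-1}+C\nu\sigma^{-1/2}.
\]
This tends to $0$ as $M\to\infty$, so \eqref{small} holds. Finally, $\sum_j2E_j/\beta_j\le C\bar E/k_0^\gamma\le C\sigma^{1/2}t_*\le t_*/8$.

\textbf{Step 3: cases (II) and (III).} Take $\theta=1/8$, so that $n\le C\log M$ by \eqref{nb}. Set
\[
\delta_j=\frac1{20}\Big(\frac1{(j+1)^2}+\frac1{(n-j)^2}+\frac1n\Big),\qquad k_0=\frac{\kappa M}2,\qquad k_{j+1}=(1+2\delta_j)k_j.
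\]
Since $\sum_{j<n}\delta_j\le1/4$, all the $k_j$ lie in $[\kappa M/2,\kappa M]$. In \eqref{gap} we have $|p-p'|\ge\delta_jk_j$, and $\delta_j\ge c/\log M$. So for large $M$, \eqref{U} gives \eqref{gap} with $\beta_j=c\,\delta_j^2M^\gamma$.

Now $\rho_j=c\,\ell\,2^{n-j}$ and $R_j\le C\sigma2^{-j}(j+1)^2$. Hence the first three terms of \eqref{small}, divided by $M^\gamma$, add up to at most
\[
C\Big(2^{j-n}\omega(\sigma)+\big(\sigma2^{-j}(j+1)^2\big)^\alpha+\frac1M\Big)\le C\Big(\omega(\sigma)+\sigma^\alpha+\frac{\log^2M}M\Big)\delta_j^2 .
\]
For the last term we use \eqref{psi}. In case (II), $\psi\le C\nu_0/\log^2M\le C\nu_0\delta_j^2$. In case (III), $|I|\ge cE_j/M^\gamma\ge c\,\ell^22^{n-j}$, and so
\[
\frac1{|I|}\int_I\psi\,dt\le|I|^{-1/q}\|\psi\|_{L^q}\le C\nu_02^{(j-n)/q}\le C\nu_0\delta_j^2 .
\]
Since $\sigma\le\nu_0^{1/(2\gamma)}$, \eqref{small} holds if $\nu_0$ is small and $M$ is large. Finally,
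\[
\sum_j2E_j/\beta_j\le C\bar EM^{-\gamma}\sum_j2^{-j}(j+1)^4\le C\sigma t_*\le t_*/8.
\]
This completes the proof of \eqref{goal}.

\textbf{Step 4.} In this step the constants are independent of $\kappa$. By \eqref{red}, $|\cL v|\le CM^\gamma$ for $t\in[t_*/2,t_*]$. If $t_*\ge8\kappa^2\ell^2$, then \eqref{goal} and Lemma \ref{lin1} with $\varrho=\kappa\ell$ give $\|Dv(t_*)\|_\infty\le C\kappa M$. If $t_*<8\kappa^2\ell^2$, then Lemma \ref{start} (i) applies, and Lemma \ref{lin1} with $\varrho^2=t_*/8$ gives
\[
\|Dv(t_*)\|_\infty\le C(\nu M+M^\gamma\sqrt{t_*})\le C\kappa M.
\]
In both situations $\|Du(t_*)\|_\infty\le C\kappa M$, and we fix $\kappa$ so that $C\kappa\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
In cases (I), (II), (III) let $\Psi(\Lambda)$ be $\Lambda^{1/(1-\eps)}$, $\Lambda\log^2(e+\Lambda)$ and $\Lambda$, respectively. With $\Theta(0)=\|Du_0\|_\infty$, the function $\Lambda(t)$ is continuous and nonincreasing on $[0,T]$, and $\Lambda(t/2)\le2^{1/(\gamma-1)}\Lambda(t)$. Hence $\Psi(\Lambda(t/2))\le C_0\Psi(\Lambda(t))$ for some $C_0=C_0(\gamma)\ge1$. Let
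\[
\Gamma=\max_{t\in[0,T]}\frac{\|Du(t)\|_\infty}{\Psi(\Lambda(t))}
\]
be attained at $t_*$, and suppose that $\Gamma>1$. Then $t_*>0$, and $M=C_0\|Du(t_*)\|_\infty$ bounds $|Du|$ for $t\in[t_*/2,t_*]$. Moreover $M\ge\Gamma\,\Psi(\Lambda(t_*))$.

Take $\nu_0,M_0$ from Proposition \ref{improve} with $\eta=1/(2C_0)$. If $\Gamma$ exceeds a constant depending on $\nu_0$ and $M_0$, then $M\ge M_0$ and $\Lambda(t_*)\le\nu M$. In case (II) this uses the inequality $M/\log^2M\ge\Gamma\Lambda(t_*)/(3+\log\Gamma)^2$, valid for $\Gamma\ge e^2$. The proposition would then give $\|Du(t_*)\|_\infty\le\frac12\|Du(t_*)\|_\infty$, which is impossible. So $\Gamma$ is bounded by that constant. Since $\eps$ may be taken arbitrarily small, the theorem follows.
\end{proof}

The same proof, with the same constants, applies to a solution defined only on $[0,T']$ with $T'<T$.

\section{Existence, uniqueness and regularity of weak solutions}\label{s4}

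In this section \eqref{A} and \eqref{H} hold, and $A$ is Lipschitz in $x$.

\subsection{Construction of a regular solution}

\begin{prop}\label{exist}
For $f\in\cF$ and $u_0\in C(\T)$ there is a regular weak solution satisfying \eqref{estF}. If $f\in X_q$, there is one satisfying \eqref{estq}.
\end{prop}

\begin{proof}
Extend $A$ and $H$ in time by reflection, and let $A_n,H_n$ be their mollifications in all variables. These satisfy \eqref{A} and \eqref{H}, and also \eqref{U} if $H$ does, with a larger $C_H$ independent of $n$. For a.e.\ $(x,t)$ we have $A_n\to A$, and $H_n\to H$ locally uniformly in $p$. Let $\cL_n$ be the operator with coefficients $A_n$.

For the first statement, choose $z\in\cZ$ with $\cL z=f$ and $\|Dz\|_\infty\le[f]+1$. Let $z_n$ be its mollifications, and put $f_n=\cL_nz_n$. For the second, take smooth $f_n\to f$ in $X_q$ and solve $\cL_nz_n=f_n$, $z_n(0)=0$. Then $z_n$ is bounded in $W^{2,1}_q$ by \eqref{CZ}, and $Dz_n$ is bounded by \eqref{incl}. In both cases, along a subsequence, $z_n\to z$ uniformly and $Dz_n\to Dz$ boundedly a.e., where $z\in\cZ$ and $\cL z=f$.

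Let $u_{0,n}$ be smooth and converge uniformly to $u_0$. Let $u_n$ be the local smooth solution with data $A_n,H_n,f_n,u_{0,n}$. Its gradient stays bounded by Theorem \ref{apriori}, so it exists on $[0,T]$. Since $\Theta(t)\le t^{-1/(\gamma-1)}$, the gradients $Du_n$ are bounded on each $Q_{s,T}$, $s>0$, uniformly in $n$.

The function $v_n=u_n-z_n$ solves $\cL_nv_n+H_n(x,t,Dv_n+Dz_n)=0$. For any $\phi\in C^\infty(\T)$, evaluating this equation at the spatial extrema of $v_n-\phi$ gives
\[
\|v_n(t)-\phi\|_\infty\le\|v_n(0)-\phi\|_\infty+C_\phi t,
\]
with $C_\phi$ independent of $n$. So the $v_n$ are bounded, and equicontinuous at $t=0$. By \eqref{CZ} and a cut-off in time, they are bounded in $W^{2,1}_r(Q_{s,T})$ for all $s>0$ and $r<\infty$. A subsequence therefore converges uniformly on $\overline Q_T$ to some $v$, with gradients converging uniformly on each $Q_{s,T}$. The limit solves $\cL v+H(x,t,Dv+Dz)=0$ a.e., so $u=v+z$ is a regular weak solution.

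If $u_{0,n}$ is a mollification of $u_0$, the corresponding $\Theta$ does not exceed that of $u_0$. The estimates of Theorem \ref{apriori} then pass to the limit.
\end{proof}

\subsection{Comparison with weak solutions}

\begin{lemma}\label{contr}
Let $u,\tilde u\in C(\overline Q_{s,\tau})$ solve the equation in \eqref{hj} in distributions on $Q_{s,\tau}$, with the same $f$. Let $Du\in L^2\cap L^\gamma$ and $D\tilde u\in L^\infty$. If $\gamma>2$, assume also that $|Du|^{\gamma-1}\in L^\cQ(s,\tau;L^\cP)$ with $\cP>d$ and $d/\cP+2/\cQ\le1$. Then $\|(u-\tilde u)(\tau)\|_\infty\le\|(u-\tilde u)(s)\|_\infty$.
\end{lemma}

\begin{proof}
Let $\zeta=\pm(u-\tilde u)-\|(u-\tilde u)(s)\|_\infty$ and $w=\zeta_+$, so that $w(s)=0$. We have $\cL\zeta\in L^1$ and $|\cL\zeta|\le g|D\zeta|$, where $g=C(1+|Du|)^{\gamma-1}$. Since $\zeta$ is bounded and $D\zeta\in L^2$, mollification in $x$ justifies testing with locally Lipschitz, piecewise smooth functions of $\zeta$.

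If $\gamma>2$, test with $w$. By the inequalities of H\"older, Gagliardo-Nirenberg and Young,
\begin{align*}
\frac12\frac d{dt}\|w\|_2^2+\lambda\|Dw\|_2^2&\le C\int_\T g|Dw|w\,dx\le C\|g\|_\cP\|w\|_{H^1}^{1+d/\cP}\|w\|_2^{1-d/\cP}\\
&\le\lambda\|Dw\|_2^2+C\Big(1+\|g\|_\cP^{\frac2{1-d/\cP}}\Big)\|w\|_2^2 .
\end{align*}
Since $2/(1-d/\cP)\le\cQ$, Gronwall's lemma gives $w=0$.

If $\gamma\le2$, then $|\cL\zeta|\le C(|D\zeta|+|D\zeta|^2)$. Test with $we^{\mu w}$, where $\lambda\mu\ge C$. The quadratic term is absorbed by the diffusion, and we get $\frac d{dt}\int G(w)\le C\int w^2$ with $G(w)=\int_0^wre^{\mu r}dr\ge w^2/2$. Again $w=0$.
\end{proof}

This argument breaks down for $(\cP,\cQ)=(d,\infty)$, which we treat separately.

\begin{lemma}\label{endpoint}
Let $\gamma>2$ and $f\in\cF$. Every weak solution satisfying \eqref{AS} with $(\cP,\cQ)=(d,\infty)$ is regular.
\end{lemma}

\begin{proof}
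\textbf{Step 1.} Let $\Sigma$ be the set of $t\in(0,T)$ such that $Du\notin L^\infty(\T\times I)$ for every open interval $I\ni t$. It is closed in $(0,T)$. For $s\in(0,T)$ let $u^s$ be the regular solution on $[s,T]$ with $u^s(s)=u(s)$. It exists by Proposition \ref{exist} and is unique by Lemma \ref{contr}. The same lemma applies to $u$ and $u^s$ on compact subintervals of $(s,T)\setminus\Sigma$. By continuity,
\begin{equation}\label{gaps}
u=u^s\ \text{ on }[s,\tau]\qquad\text{whenever }\Sigma\cap(s,\tau)\text{ is finite.}
\end{equation}
It follows that $\Sigma$ has no isolated points, and that $u$ is regular if $\Sigma$ is empty. We suppose that $\Sigma\ne\emptyset$ and find an isolated point.

Take $z\in\cZ$ with $\cL z=f$ as in Proposition \ref{exist}. Put $v=u-z$ and $m=d(\gamma-1)>2$. The map $t\mapsto Dv(t)$ is locally bounded and weakly continuous from $(0,T)$ to $L^m(\T)$, so its norm is lower semicontinuous. By Baire's theorem, the restriction of this norm to $\Sigma$ is continuous at some $t_0\in\Sigma$. Since $L^m$ is uniformly convex, $Dv|_\Sigma$ is strongly continuous at $t_0$. Let $\eps_0>0$ be small. We can choose $\phi\in C^\infty(\T)$ and an open interval $I\Subset(0,T)$ containing $t_0$ such that
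\[
\|D(v-\phi)(s)\|_m\le\eps_0/2\qquad\text{for }s\in\Sigma\cap I.
\]
Below, $C$ is independent of $\eps_0,\phi,I$, while $C_\phi$ may depend on $\phi$ but not on $I$.

\textbf{Step 2.} We claim that, if $\eps_0$ is small and $I$ is short enough,
\begin{equation}\label{stay}
\|D(u^s-z-\phi)(t)\|_m\le\eps_0\qquad\text{for }s\in\Sigma\cap I,\ t\in I,\ t\ge s.
\end{equation}
Approximate $u^s$ as in Proposition \ref{exist}, choosing the initial data so that $v_n(s)$ is a mollification of $v(s)$. Then $w=v_n-\phi$ satisfies $|\cL_nw|\le C_\phi+C|Dw|^\gamma$. Two integrations by parts give
\[
\int_\T\Tr(A_nD^2w)\dive(|Dw|^{m-2}Dw)\ge\lambda\int_\T|Dw|^{m-2}|D^2w|^2-C\int_\T|Dw|^{m-1}|D^2w|.
\]
Put $W=|Dw|^{m/2}$ and $y(t)=\int_\T W^2$, and note that $|Dw|^{m+2\gamma-2}=W^{2+4/d}$. Multiply $\cL_nw$ by $-\dive(|Dw|^{m-2}Dw)$. The inequalities of Young and Gagliardo-Nirenberg give
\[
y'+c\int_\T|DW|^2\le C_\phi+C\int_\T W^{2+4/d}\le C_\phi+Cy^{2/d}\Big(y+\int_\T|DW|^2\Big).
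\]
So, if $\eps_0$ is small, $y'\le C_\phi$ as long as $y\le\eps_0^m$. For large $n$ we have $y(s)\le(3\eps_0/4)^m$. Hence $y\le\eps_0^m$ on $I\cap[s,T]$ if $I$ is short, and \eqref{stay} follows as $n\to\infty$.

\textbf{Step 3.} Fix $s\in\Sigma\cap I$ and let $\tau=\sup I$. For $t\in[s,\tau)$ let $s'=\max(\Sigma\cap[s,t])$. Then $u(t)=u^{s'}(t)$ by \eqref{gaps}, so \eqref{stay} also holds with $u$ in place of $u^s$. Therefore $\zeta=u-u^s$ satisfies, on $Q_{s,\tau}$,
\[
|\cL\zeta|\le(C_\phi+g)|D\zeta|,\qquad\sup_t\|g(t)\|_d\le C\eps_0^{\gamma-1},\qquad\zeta(s)=0.
\]
Moreover $\cL\zeta\in L^r(Q_{s,\tau})$ with $r=m/\gamma=d/\gamma'\in(1,d)$, so $\zeta\in W^{2,1}_r(Q_{s,\tau})$. The Sobolev inequality in $x$ gives $\|g|D\zeta|\|_r\le C\eps_0^{\gamma-1}\|\zeta\|_{W^{2,1}_r}$. Interpolation and $\|\zeta\|_r\le|I|\|\partial_t\zeta\|_r$ give $\|D\zeta\|_r\le C|I|^{1/2}\|\zeta\|_{W^{2,1}_r}$. By \eqref{CZ},
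\[
\|\zeta\|_{W^{2,1}_r}\le\big(C\eps_0^{\gamma-1}+C_\phi|I|^{1/2}\big)\|\zeta\|_{W^{2,1}_r}.
\]
Thus $\zeta=0$ if $\eps_0$ is small and $I$ is short, and so $\Sigma\cap(s,\tau)=\emptyset$. This holds for every $s\in\Sigma\cap I$. Hence $\Sigma\cap I=\{t_0\}$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{exun}}

Let $f\in\cF$. Proposition \ref{exist} gives a regular solution $\tilde u$. Let $u$ be any weak solution with the same data. Lemma \ref{contr} applies on $Q_{s,\tau}$ for all $0<s<\tau\le T$; when $\gamma>2$ and $(\cP,\cQ)=(d,\infty)$, we first use Lemma \ref{endpoint}. Letting $s\to0$ gives $u=\tilde u$. This proves Theorem \ref{exun}. Together with Proposition \ref{exist} and \eqref{incl}, it also proves parts b) and c) of Theorem \ref{main}.

In part a), sufficiency follows from b), because $\Theta\le\|Du_0\|_\infty$. Conversely, let $Du\in L^\infty(Q_T)$. Then $u\in\cZ$ and $u_0$ is Lipschitz. Moreover $H(\cdot,\cdot,Du)\in L^\infty\subset\cF$ by \eqref{incl}. Hence $f=\cL u+H(\cdot,\cdot,Du)\in\cF$. \qed

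\begin{rem}\label{examples}
Let $A=I$, and let $G$ be the periodic heat kernel. Taking $z=G*f$ shows that
\[
[f]\le C\sup_{(x,t)\in Q_T}\int_0^t\!\!\int_\T\frac{|f(y,s)|}{(\operatorname{dist}(x,y)+\sqrt{t-s})^{d+1}}\,dy\,ds .
\]
This is the caloric Riesz potential, which also governs gradient bounds for quasilinear equations in divergence form \cite{KM}. It is bounded if $f\in L^r(0,T;L^q(\T))$ with $d/q+2/r<1$, or if $f\in L^{d,1}(\T)$ is independent of time. The class $\cF$ also contains $\dive F$ for $F\in L^\infty(0,T;C^\alpha(\T))$, and $g(x)\dot W(t)$ for $g\in C^{1,\alpha}(\T)$ and any continuous path $W$. Theorem \ref{main} covers all of these, for every $\gamma>1$.
\end{rem}

\section{Optimality of the estimates}\label{s5}

\begin{proof}[Proof of Theorem \ref{sharp}]
{\bf a)} Fix a nonzero $\phi\in C_c^\infty(B_{1/2}\times(0,1))$. For large $M$ and $\ell=M^{1-\gamma}$, let $u=M\ell\,\phi(x/\ell,t/\ell^2)$, extended periodically. It solves \eqref{hj} with
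\[
f=M^\gamma(\partial_t\phi-\Delta\phi+|D\phi|^\gamma)(x/\ell,t/\ell^2).
\]
Then $\|Du\|_\infty=cM$ and $\|f\|_{X_q}\le CM^\gamma\ell^{(d+2)/q}=CM^{1/\pi_q}$. Take $M$ to be a small multiple of $\Lambda$.

\medskip
{\bf b)} All functions will depend on one space variable $x\in\R/\mathbb Z$. Let $\ell=\Lambda^{1-\gamma}$ and $r=\ell^{1/4}$. Let $L(V)=c_\gamma|V|^{\gamma'}$ be the Legendre transform of $|p|^\gamma$.

\textbf{Step 1.} Following the idea of \cite{KKS}, we use a front whose speed grows logarithmically. For $s\in[0,1]$ set
\[
g(s)=\log\frac{2e}{1+r-s}\ge1,\qquad V(s)=c_0\,g(s)^{2\gamma-2},\qquad\xi(s)=\frac18+\int_0^sV .
\]
We claim that, for a small $c_0>0$ independent of $r$, we have $\xi(1)\le1/4$ and
\begin{equation}\label{path}
\int_0^1L(V)\le\frac12\int_0^1V,\qquad
\int_{s_0}^1\big[L(V)-L(V_0)-L'(V_0)(V-V_0)\big]\le\frac12\int_{s_0}^1V
\end{equation}
for all $s_0\in[0,1)$, where $V_0=V(s_0)$. The bound on $\xi(1)$ and the first inequality follow from $\int_0^1g^{2\gamma}\le C$ and $\gamma'>1$.

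For the second inequality write $g(s)=g(s_0)(1+\vartheta)$. Then $0\le\vartheta\le Y/g(s_0)$, where $Y=\log\frac{1-s_0}{1-s}$. The integrand on the left equals
\[
L(V_0)\Big[(1+\vartheta)^{2\gamma}-1-\gamma'\big((1+\vartheta)^{2\gamma-2}-1\big)\Big]\le CV_0^{\gamma'}\vartheta^2(1+\vartheta)^{2\gamma-2}\le Cc_0^{\gamma'-1}V_0(1+Y)^{2\gamma},
\]
because $V_0^{\gamma'-1}=c_0^{\gamma'-1}g(s_0)^2$. The mean of $(1+Y)^{2\gamma}$ over $(s_0,1)$ is a constant depending only on $\gamma$, and $V_0\le V$ there. This proves the claim.

\textbf{Step 2.} Extend $V$ to a smooth nonnegative function on $[0,\infty)$ in such a way that $\xi\le1/3$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $|x|\le1/2$ put
\[
F(x,s)=-V(s)\,\chi\Big(\frac{|x|-\xi(s)}r\Big),\qquad Z(x,s)=\int_0^sF(x,s')\,ds'.
\]
These extend to smooth, even, periodic functions of $x$. Since $V=\xi'$, for $0\le x\le1/2$ we have
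\[
Z_x=\chi\Big(\frac{x-\xi(s)}r\Big)-\chi\Big(\frac{x-\xi(0)}r\Big).
\]
Hence $|Z_x|\le1$ and $|Z_{xx}|\le C/r$. Let $z(x,t)=\Lambda Z(x,t/\ell)$ and $f=\partial_tz-\Delta z$, so that $[f]\le\Lambda$. The solution of \eqref{hj} is $u(x,t)=\Lambda U(x,t/\ell)$, where
\[
U_s-\ell U_{xx}+|U_x|^\gamma=F-\ell Z_{xx},\qquad U(\cdot,0)=0.
\]
We compare $U(\cdot,1)$ with the deterministic value function
\[
W(x)=\inf\{\mathcal A(X):X(1)=x\},\qquad\mathcal A(X)=\int_0^1\big[L(\dot X)+F(X,s)\big]ds,
\]
where $X$ is absolutely continuous. In the standard stochastic control formula for $U(x,1)$, the path is perturbed by $\sqrt{2\ell}$ times a Brownian motion, and $F$ is replaced by $F-\ell Z_{xx}$. For each control, removing these two changes alters the expected cost by at most $C\sqrt\ell\int_0^1\|F_x(s)\|_\infty ds+C\ell/r$. Therefore
\begin{equation}\label{UW}
\|U(\cdot,1)-W\|_\infty\le C\sqrt\ell/r=Cr .
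\end{equation}

\textbf{Step 3.} We show that, for small $r$,
\begin{equation}\label{jump}
W(\xi(1)+2r)-W(\xi(1))\ge c\,r\log^2(1/r).
\end{equation}
Let $X(1)=\xi(1)+2r$. Replacing $X$ by its distance from $\mathbb Z$ does not change the action, so we may assume that $0\le X\le1/2$. If $X>\xi+r$ on $[0,1]$, then $\mathcal A(X)\ge0$, while $W(\xi(1))\le\mathcal A(\xi)\le-c_0/2$ by \eqref{path}.

Otherwise, let $s_0<1$ be the last time at which $X=\xi+r$. Let $\tilde X=(X-r)_+$ on $[0,s_0]$ and $\tilde X=\xi$ on $[s_0,1]$. Since $F$ is nondecreasing in $x$ on $[0,1/2]$, the action of $\tilde X$ on $[0,s_0]$ is at most that of $X$. On $[s_0,1]$ we have $F(X,s)=0$ and $F(\xi,s)=-V$, and $\int_{s_0}^1(\dot X-V)=r$. Using $L(\dot X)\ge L(V_0)+L'(V_0)(\dot X-V_0)$ and \eqref{path}, we get
\[
\mathcal A(X)-W(\xi(1))\ge\mathcal A(X)-\mathcal A(\tilde X)\ge\int_{s_0}^1\big[L(\dot X)-L(V)+V\big]\ge L'(V_0)\,r+\frac{c_0}2(1-s_0).
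\]
If $1-s_0\le\sqrt r$, then $L'(V_0)=c\,g(s_0)^2\ge c\log^2(1/r)$. If not, the last term is at least $c_0\sqrt r/2$. This proves \eqref{jump}.

By \eqref{UW} and \eqref{jump}, $\|U_x(\cdot,1)\|_\infty\ge c\log^2(1/r)$ for small $r$. For large $\Lambda$ we have $\ell<T$, and so $\|Du\|_{L^\infty(Q_T)}\ge\|Du(\ell)\|_\infty\ge c\Lambda\log^2\Lambda$.
\end{proof}

\end{document}
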